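# Linear expected complexity of multiplicative Voronoi diagrams by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Raichel proved that the multiplicatively weighted Voronoi diagram of $n$ uniformly random sites in the unit square, with arbitrary weights, has expected complexity $O(n)$ inside the square. We give a self-contained proof of less than a page. If $m$ distant sites all contribute to a small grid square, then moving them halfway towards its centre makes them the first $m$ sites in a certain ranking. Different $m$-sets therefore give disjoint events, and comparing volumes finishes the proof. We also extend the theorem to the whole plane, and to the regions of order-$k$ diagrams in every dimension and norm.

## 1. Introduction

Let $s_1,\dots,s_n$ be distinct sites in the plane with weights $w_1,\dots,w_n>0$. Put
$$f_i(x)=w_i\|x-s_i\|,$$
and let $\nu(x)$ be the set of indices $i$ that minimise $f_i(x)$. The faces, edges and vertices of the *multiplicative Voronoi diagram* are the maximal connected sets on which $\nu$ is constant.

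The *complexity* $c(X)$ of the diagram within a set $X$ is the number of maximal connected subsets of $X$ on which $\nu$ is constant. Thus every face, edge and vertex meeting $X$ is counted at least once, and $c(X\cup Y)\le c(X)+c(Y)$.

The following is the main theorem of Fan and Raichel [5, Section 4.3].

**Theorem 1.** *Let $w_1,\dots,w_n>0$ be arbitrary fixed weights, and let $s_1,\dots,s_n$ be independent and uniform in $U=[0,1]^2$. Then $\mathbb E\,c(U)=O(n)$, with an absolute implied constant.*

### Previous results

Aurenhammer and Edelsbrunner [1] showed that the worst-case complexity is $\Theta(n^2)$. For unweighted random sites, linear expected bounds were proved by Dwyer [4] in balls of any fixed dimension, and by Driemel, Har-Peled and Raichel [3] on well-behaved terrains.

For arbitrary weights and random sites, three results are known.

- Har-Peled and Raichel [6] proved a bound of $O(n\log^2 n)$ in the whole plane. It holds even for fixed sites with randomly permuted weights.
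- Fan and Raichel [5] proved Theorem 1, which removes the logarithms inside $U$.
- Bläsius, Friedrich, Göbel, Levy and Rothenberger [2] considered a $d$-dimensional cube or torus with an $\ell_p$ norm. For fixed $d$ and $k$, they bounded the expected number of non-empty order-$k$ regions by $O(W)$. Here $W$ is the total weight, in a convention where weights measure influence and the smallest is $1$. Since $W/n$ can be arbitrarily large, this does not give Theorem 1.

To my knowledge, the proof in [5] is the only previous proof of Theorem 1. It stretches the sites away from the centre of a grid square, calibrates a sequence of dyadic rings, and conditions on the first occupied ring. It then needs a comparison of conditional ring probabilities, a conditional second-moment inequality, an area-growth estimate for discs clipped to $U$, and the summation of a series.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. From [3, 5] we keep the elementary framework: use a grid, set aside the sites near a grid square, and count the other sites that contribute to it. All the steps listed in the previous paragraph are replaced by one change of variables, the halving lemma. The proof has no rings, conditioning, tail estimates or boundary cases, and it does not need the quadratic bound of [1].

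The general idea of mapping configurations injectively to ones with a unique winner also appears in Ta-Shma's proof of the isolation lemma [7].

Sections 3 and 4 prove two extensions that are, to my knowledge, new. Neither is needed for Theorem 1. The first improves the $O(W)$ bound of [2] to $O(n)$ and allows more general domains and norms.

**Theorem 2.** *Let $K$ be a convex body in $\mathbb R^d$ with any norm, or the torus $\mathbb R^d/\mathbb Z^d$ with an $\ell_p$ distance. Let $s_1,\dots,s_n$ be independent and uniform in $K$, and let $f_i(x)=w_i\operatorname{dist}(x,s_i)$ for arbitrary fixed $w_i>0$. The order-$k$ region of a set $J$ of $k$ indices is*
$$\{x\in K: f_i(x)\le f_j(x)\text{ for all } i\in J,\ j\notin J\}.$$
*The expected number of non-empty order-$k$ regions is at most $C_{d,k}\,n$, where $C_{d,k}$ depends only on $d$ and $k$.*

The second removes the restriction to the square.

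**Theorem 3.** *Under the hypotheses of Theorem 1, $\mathbb E\,c(\mathbb R^2)=O(n)$.*

## 2. Proof of Theorem 1

Cut $U$ into $\lceil\sqrt n\,\rceil^2\le 4n$ equal squares. It suffices to show that $\mathbb E\,c(Q)=O(1)$ for each such square $Q$.

Let $\sigma$ be the centre of $Q$ and let $r=1/\sqrt n$, so that every point of $Q$ is within distance $r$ of $\sigma$. Write $d_i=\|s_i-\sigma\|$. Call an index $i$

- *near* if $d_i\le 4r$, and *far* otherwise;
- *relevant* if $i\in\nu(x)$ for some $x\in Q$.

Let $M$ be the number of near indices, and $N$ the number of far relevant indices.

**Halving lemma.** *For every integer $m\ge1$, we have $\mathbb E\binom Nm\le 4^m$.*

*Proof.* Call $w_j(d_j+r)$ the *key* of $j$. Suppose that $i$ is far and that $i\in\nu(x)$ for some $x\in Q$. By the triangle inequality, for every $j$,
$$
w_i\Big(\frac{d_i}{2}+r\Big)\;<\;w_i(d_i-r)\;\le\; f_i(x)\;\le\; f_j(x)\;\le\; w_j(d_j+r). \tag{1}
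$$
The left side is the key that $i$ would have if $s_i$ were moved halfway to $\sigma$.

The configuration $(s_1,\dots,s_n)$ is a uniform point of $U^n$, which has volume $1$. For a set $I$ of $m$ indices, let $A_I\subseteq U^n$ be the set of configurations in which all members of $I$ are far and relevant. Let $H_I$ be the affine map that replaces $s_i$ by $(s_i+\sigma)/2$ for each $i\in I$ and fixes the other sites. It maps $U^n$ into itself because $U$ is convex, and it multiplies volumes by $4^{-m}$.

By (1), in every configuration in $H_I(A_I)$, each member of $I$ has a strictly smaller key than each non-member. A configuration has at most one $m$-set with this property. So the sets $H_I(A_I)$ are pairwise disjoint subsets of $U^n$, and
$$
\mathbb E\binom Nm=\sum_{|I|=m}\operatorname{vol}(A_I)=4^m\sum_{|I|=m}\operatorname{vol}\big(H_I(A_I)\big)\le 4^m. \qquad\square
$$

The near indices satisfy a similar bound. Each index is near with probability at most $\pi(4r)^2=16\pi/n$, independently of the others, so
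$$
\mathbb E\binom Mm\le\binom nm\Big(\frac{16\pi}{n}\Big)^m\le(16\pi)^m. \tag{2}
$$

Let $L\le M+N$ be the number of relevant indices. The sites are almost surely distinct, so each bisector $\{f_i=f_j\}$ is a circle or a line. Take the bisectors of all relevant pairs, together with the four lines bounding $Q$. These are $O(L^2)$ curves, and two distinct ones meet at most twice. Hence their arrangement has $O(L^4)$ vertices, edges and faces.

On each of these pieces, the sign of $f_i-f_j$ is constant for all relevant $i,j$. Therefore $\nu$ is constant on each piece contained in $Q$, and
$$
c(Q)=O\big((M+N)^4\big)=O\Big(1+\binom M4+\binom N4\Big).
$$
The halving lemma and (2), with $m=4$, give $\mathbb E\,c(Q)=O(1)$. This proves Theorem 1. $\blacksquare$

## 3. Any order, dimension and norm: proof of Theorem 2

Let $\mu$ be the uniform probability measure on $K$, and let $B(\sigma,\rho)$ denote an open ball in the metric space $K$.

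For $\sigma\in K$ and $0<\lambda\le1$, contraction about $\sigma$ with ratio $\lambda$ maps $K$ injectively into itself. It multiplies distances from $\sigma$ by $\lambda$ and measures by $\lambda^d$. (On the torus, define the contraction in the fundamental domain $\sigma+[-\frac12,\frac12)^d$.) In particular,
$$
\mu\big(B(\sigma,t\rho)\big)\le t^d\mu\big(B(\sigma,\rho)\big)\qquad\text{for } t\ge1. \tag{3}
$$

**A cover in place of the grid.** Spheres have measure zero, so every point of $K$ is the centre of a ball of measure exactly $1/n$. By compactness, finitely many of these balls cover $K$. Apply the usual Vitali selection: go through them in order of decreasing radius, and keep a ball if it is disjoint from those already kept. At most $n$ balls are kept. Every discarded ball meets a kept ball of at least the same radius, so the kept balls cover $K$ once their radii are tripled.

Fix one tripled ball $Q=B(\sigma,r)$. It suffices to bound the expected number of regions meeting $Q$ in terms of $d$ and $k$.

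Call $i$ *relevant* if it belongs to a $k$-set whose region meets $Q$. Put $d_i=\operatorname{dist}(s_i,\sigma)$, and define near, far, keys, $M$, $N$, $A_I$ and $H_I$ as before. By (3), an index is near with probability at most $12^d/n$. Hence
$$\mathbb E\binom Mk\le 12^{dk}.$$

**Halving.** Let $i$ be far and relevant, say $i\in J$, where the region of $J$ contains $x\in Q$. Then (1) holds for every $j\notin J$, and so for all but at most $k-1$ indices $j\ne i$.

Let $|I|=k$, and take a configuration in $H_I(A_I)$. Apply the last observation to the member of $I$ whose key after halving is largest. Its key is strictly below all but at most $k-1$ of the keys outside $I$. So, when the indices are sorted by key with ties broken by index, $I$ lies among the first $2k-1$.

Each configuration therefore belongs to at most $\binom{2k-1}{k}$ of the sets $H_I(A_I)$. Since $H_I$ multiplies measure by $2^{-dk}$,
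$$
\mathbb E\binom Nk=2^{dk}\sum_{|I|=k}\mu^{\otimes n}\big(H_I(A_I)\big)\le 2^{dk}\binom{2k-1}{k}.
$$

Every region meeting $Q$ belongs to a set of $k$ relevant indices. The number of such regions is thus at most
$$\binom{M+N}{k}=O_k\Big(1+\binom Mk+\binom Nk\Big),$$
and its expectation is bounded in terms of $d$ and $k$ alone. $\blacksquare$

## 4. The whole plane: proof of Theorem 3

This section uses one published result: the multiplicative Voronoi diagram of any $T$ distinct weighted sites in the plane has $O(T^2)$ faces, edges and vertices [1].

Call $i$ *exposed* if $i\in\nu(x)$ for some $x\notin U$, and let $T$ be the number of exposed indices. Outside $U$, the diagram coincides with the diagram of the exposed sites alone. That diagram has complexity $O(T^2)$. Its edges lie on circles and lines, so $\partial U$ cuts each of them into $O(1)$ pieces. Hence $c(\mathbb R^2\setminus U)=O(T^2)$. By Theorem 1, it remains to prove that $\mathbb E\,T^2=O(n)$.

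**An exposed site has an empty sector.** As in [6], number the sites so that $w_1\le\dots\le w_n$. If $i\in\nu(x)$, then none of $s_1,\dots,s_{i-1}$ is strictly closer to $x$ than $s_i$ is, in Euclidean distance.

Let $\delta_i$ be the distance from $s_i$ to $\partial U$. Using six fixed directions, cut the open disc of radius $\delta_i$ about $s_i$ into sectors of angle $60^\circ$. Each sector lies in $U$ and has area $\pi\delta_i^2/6\ge\delta_i^2/2$.

Suppose that $i\in\nu(x)$ with $x\notin U$, and put $R=\|x-s_i\|\ge\delta_i$. Take a sector containing the direction of $x-s_i$. A point $p\ne s_i$ of this sector has $\rho=\|p-s_i\|<R$, so the law of cosines gives
$$\|p-x\|^2\le R^2+\rho^2-R\rho<R^2 .$$
Therefore, if $i$ is exposed, one of its six sectors contains none of $s_1,\dots,s_{i-1}$.

**The second moment.** Let $E_i$ be the event that $i$ is exposed. Fix distinct $i,j\ge3$ and condition on $s_i$ and $s_j$. At least $i-2$ of the sites $s_1,\dots,s_{i-1}$ remain independent and uniform, so
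$$\Pr(E_i\mid s_i,s_j)\le 6e^{-(i-2)\delta_i^2/2}.$$
The same holds with $i$ and $j$ exchanged. The probability of an intersection of two events is at most the geometric mean of their probabilities, so
$$
\Pr(E_i\cap E_j\mid s_i,s_j)\le 6\,e^{-(i-2)\delta_i^2/4}\,e^{-(j-2)\delta_j^2/4}.
$$

The variables $\delta_i$ and $\delta_j$ are independent, and each has density $4-8t\le4$ on $[0,\frac12]$. Since $\int_0^\infty 4e^{-at^2/4}\,dt=4\sqrt{\pi/a}$, we obtain
$$
\Pr(E_i\cap E_j)\le\frac{96\pi}{\sqrt{(i-2)(j-2)}}.
$$
Let $T_0$ be the number of exposed indices $i\ge3$. Then
$$
\mathbb E\,T_0^2\le n+96\pi\Big(\sum_{a=1}^{n}a^{-1/2}\Big)^2\le(1+384\pi)\,n .
$$
As $T\le T_0+2$, this gives $\mathbb E\,T^2=O(n)$. $\blacksquare$

The bounds in Theorems 1 and 3 are optimal for every choice of weights, because each site lies in a face of its own.
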